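# Minima of the Scalar Potential in the Type II Seesaw Model: From Local to Unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar potential of the Type II seesaw model can have minima other than the electroweak vacuum. We determine all of its tree-level local minima without expanding in the trilinear coupling $\mu$, for either sign of both mass terms. Outside two degenerate hypersurfaces in coupling space there are at most three inequivalent minima. Exactly six combinations of three types can occur, and we realize each of them. We also find an explicit, optimal bound on $\mu/M$ below which the electroweak vacuum is the only local minimum, subject to one inequality on the doubly charged mass. The classification proves a conjecture of Xu that the singly charged field vanishes at every minimum with a nonzero doublet.

## I. Introduction

Neutrino masses can be generated by adding a scalar triplet $\Delta$ of hypercharge one to the Standard Model [1]. In this Type II seesaw model, a trilinear coupling $\mu$ to the Higgs doublet $H$ induces a small neutral vacuum expectation value (VEV) for $\Delta$. The potential may also have minima that break electric charge, leave the quarks massless, or give the wrong gauge boson masses. One would like to know which of them can accompany the electroweak vacuum, and when there are none.

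Xu [2] studied this question for a positive triplet mass term $M^2$ and perturbatively small $\mu$. He found four types of solutions at $\mu=0$, called A to D, and derived the condition for the desired one to be deepest. The completeness of his list rests on a conjecture, tested numerically, that no minimum has both a doublet VEV and a singly charged triplet VEV. The required smallness of $\mu$ was not quantified.

Ferreira and Gonçalves [3] obtained exact differences in depth between stationary points at finite $\mu$. They stressed the role of minima with $H=0$ and noted that several neutral minima are possible. Milagre and Lavoura [4] extended one of their $\mu=0$ results to arbitrary multiplets. These works compare depths and do not count minima. For two Higgs doublets the count is known: Ivanov [5] proved that there are at most two isolated minima, and that neutral and charge-breaking ones never coexist. We know of no such theorem for the triplet model.

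Here we prove one, and we strengthen the result of Ref. [2] in three ways:

- The list of minima becomes exact in $\mu$, and its completeness is proved.
- All possible combinations of coexisting minima are determined.
- "Small $\mu$" is replaced by a sharp inequality, and the conclusion "deepest minimum" by "only minimum".

Sec. II reduces the potential to three real variables. Sec. III lists and counts the minima, and Sec. IV proves the uniqueness theorem. Physical consequences are drawn in Sec. V, followed by a summary in Sec. VI.

## II. The Type II Seesaw Model

We use the conventions of Ref. [2]:

$$
\begin{aligned}
V={}&-m^2H^\dagger H+M^2\,{\rm Tr}\,\Delta^\dagger\Delta+\frac{\lambda}{4}(H^\dagger H)^2+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2\\
&+\lambda_1H^\dagger H\,{\rm Tr}\,\Delta^\dagger\Delta+\lambda_4H^\dagger\Delta\Delta^\dagger H+\left[\mu H^Ti\sigma_2\Delta^\dagger H+{\rm h.c.}\right],
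\end{aligned}\tag{1}
$$

$$
\Delta=\begin{pmatrix}\delta^+/\sqrt2&\delta^{++}\\ \delta^0&-\delta^+/\sqrt2\end{pmatrix}.
$$

The parameters $m^2$ and $M^2$ may have either sign. We abbreviate

$$
\sigma=\lambda_2+\lambda_3,\qquad \kappa=\lambda_1+\lambda_4,\qquad g(r)=\lambda_4r^2-2\mu r .
$$

Three assumptions are made throughout.

1. The quartic part $V_4$ is positive for all nonzero fields; explicit conditions are given in Refs. [6, 7]. In particular $\lambda$, $\sigma$ and $\sigma+\lambda_2$ are positive, and $V$ attains its infimum.
2. $\mu\neq0$, as neutrino masses require. By rephasing $\Delta$ we take $\mu>0$.
3. $\lambda_3\neq0$ and $\lambda_1^2\neq\lambda\sigma$. This avoids flat valleys of inequivalent minima.

Gauge-equivalent minima are counted once. Minima with a degenerate Hessian are included.

The matrix $S=\Delta\, i\sigma_2$ is symmetric, and the gauge group acts as $H\to UH$, $S\to USU^T$ with $U\in U(2)$. By Takagi's theorem [8], every complex symmetric matrix can be brought in this way to diagonal form with nonnegative entries. So we take $S={\rm diag}(z,x)$ with $x,z\ge0$, which means $\delta^0=x$, $\delta^+=0$, $\delta^{++}=-z$.

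Write $H=(h_1,h_2)^T$, $a=H^\dagger H$ and $|h_2|^2=pa$. Then

$$
V=p\,W(a,x,z)+(1-p)\,W(a,z,x)+4\mu\left[z({\rm Im}\,h_1)^2+x({\rm Im}\,h_2)^2\right],\tag{2}
$$

where

$$
W(a,x,z)=-m^2a+\frac{\lambda}{4}a^2+(M^2+\lambda_1a)(x^2+z^2)+\sigma(x^4+z^4)+2\lambda_2x^2z^2+a\,g(x).\tag{3}
$$

The linear dependence on the orientation of $H$ was used for the quartic terms in Ref. [7]. Eq. (2) shows that it survives the cubic term. In particular,

$$
V\ge\min\{W(a,x,z),\,W(a,z,x)\}.\tag{4}
$$

With $s=x^2$ and $w=z^2$, assumption 1 is equivalent to the positivity of

$$
W_4=\frac{\lambda}{4}a^2+\kappa as+\lambda_1aw+\sigma(s^2+w^2)+2\lambda_2sw\tag{5}
$$

for $a,s,w\ge0$, not all zero.

**Lemma 1.** *Every local minimum of $V$ is gauge equivalent to $H=(0,\sqrt a)^T$, $S={\rm diag}(z,x)$ with $x,z\geq0$, where $(a,x,z)$ is a local minimum of $W$. If $a>0$, then $g(x)\le g(z)$. Conversely, such a local minimum of $W$ with $a>0$ and $g(x)<g(z)$ is a local minimum of $V$.*

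*Proof.* Consider a local minimum of $V$. If $x>0$, the last term of Eq. (2) forces $h_2$ to be real. If $x=0$, the phase of $h_2$ can be gauged away without changing $S$. The same applies to $h_1$, so we take both real.

Suppose $0<p<1$. Since $V$ is linear in $p$, it must be independent of $p$. Neighboring values of $p$ then give local minima too. Thus $\partial_xV$ and $\partial_zV$ vanish on an interval of $p$, which requires $g'(x)=g'(z)=0$. Hence $x=z=\mu/\lambda_4$. Now $S$ is invariant under real rotations, and one of these brings $H$ to $(0,\sqrt a)^T$.

If $p=0$, we exchange the two components. So we may always take $p=1$, where $V=W$. Lowering $p$ changes $V$ by $(1-p)\,a\,[g(z)-g(x)]$, which gives $g(x)\le g(z)$.

Conversely, singular values depend continuously on $S$. Near a point with $g(x)<g(z)$, Eq. (4) therefore gives $V\ge W$. ∎

In particular, $\delta^+=0$ in unitary gauge at every minimum with $H\ne0$, which is the statement conjectured in Ref. [2]. The proof also covers $\mu=0$, $\lambda_4\neq0$, where $g'(x)=g'(z)=0$ gives $\Delta=0$. For $\mu=\lambda_4=0$ the two multiplets can be rotated independently, and the statement can fail.

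## III. Local Minima at Finite $\mu$

### A. Analytical solutions

Define

$$
P(x)=m^2+2\mu x-\kappa x^2,\qquad R(a,x)=M^2+\lambda_1a+2\lambda_2x^2,
$$

$$
\begin{aligned}
f(x)&=\tfrac12\lambda x(M^2+2\sigma x^2)-(\mu-\kappa x)P(x)\\
&=(\lambda\sigma-\kappa^2)x^3+3\mu\kappa x^2+\left(\tfrac12\lambda M^2+\kappa m^2-2\mu^2\right)x-\mu m^2 .
\end{aligned}\tag{6}
$$

A hat on a function means that its parameters, other than $\mu$, are replaced by

$$
\hat m^2=m^2+\frac{\lambda_1M^2}{2\sigma},\quad \hat M^2=\frac{\lambda_3M^2}{\sigma},\quad \hat\lambda=\lambda-\frac{\lambda_1^2}{\sigma},\quad \hat\kappa=\kappa-\frac{\lambda_1\lambda_2}{\sigma},\quad \hat\sigma=\frac{\lambda_3(\sigma+\lambda_2)}{\sigma}.\tag{7}
$$

By assumption 3, $\hat\lambda\hat\sigma\ne0$.

**Theorem 1.** *Every local minimum of $V$ belongs to one of the five types in Table I. The conditions in the last column are sufficient for a minimum, and their non-strict versions are necessary.*

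| Type | Location | Conditions |
|---|---|---|
| O | $a=x=z=0$ | $m^2<0$, $M^2>0$ |
| T$_1$ | $a=z=0$, $x^2=-\frac{M^2}{2\sigma}>0$ | $\lambda_3<0$, $m^2<\lambda_1x^2+\min\{0,g(x)\}$ |
| T$_2$ | $a=0$, $x^2=z^2=-\frac{M^2}{2(\sigma+\lambda_2)}>0$ | $\lambda_3>0$, $m^2<2\lambda_1x^2+g(x)$ |
| N | $f(x)=0$, $x>0$, $a=2P/\lambda>0$, $z=0$ | $f'(x)>0$, $R>0$, $g(x)<0$ |
| CB | $\hat f(x)=0$, $x>0$, $a=2\hat P/\hat\lambda>0$, $z^2=-\frac{R}{2\sigma}>0$ | $\hat\lambda>0$, $\hat f'(x)>0$, $g(x)<g(z)$ |

*Table I. All local minima, exact in $\mu$.*

Type N is neutral, with $v_H=\sqrt{2a}$ and $v_\Delta=\sqrt2x$. It continues Types A and C of Ref. [2] to finite $\mu$. Type CB breaks electric charge and continues Types B and D. We derive the table case by case.

**Case $a=0$.** With $t=x^2+z^2$, the potential is $M^2t+\lambda_2t^2+\lambda_3(x^4+z^4)$. The origin is a minimum of this function only if $M^2\ge0$.

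At fixed $t>0$, the only minima are $xz=0$ for $\lambda_3<0$ and $x=z$ for $\lambda_3>0$. Minimizing over $t$ requires $M^2<0$ and gives T$_1$ and T$_2$.

In the two orientations $p=1$ and $p=0$, the coefficients of $a$ are $-m^2+\lambda_1t+g(x)$ and $-m^2+\lambda_1t+g(z)$. Both must be nonnegative. By Eq. (4), it suffices that both are positive.

**Case $a>0$, $z=0$.** Whenever $a>0$ we have $x>0$, because $\partial_xW=-2\mu a$ at $x=0$. Write

$$
W=W_0(a,x)+Rz^2+\sigma z^4,\tag{8}
$$

$$
W_0=F(x)+\frac{\lambda}{4}\Big(a-\frac{2P}{\lambda}\Big)^2,\qquad F=M^2x^2+\sigma x^4-\frac{P^2}{\lambda}.
$$

One checks that $\lambda F'=4f$. A minimum requires $R\ge0$, $a=2P/\lambda$, and that $x$ be a local minimum of $F$. With $R>0$ these conditions give a local minimum of $W$. Lemma 1 supplies the condition on $g$.

**Case $a>0$, $z>0$.** Completing the square in $z^2$ gives

$$
W=\hat W_0(a,x)-\frac{M^4}{4\sigma}+\sigma\Big(z^2+\frac{R}{2\sigma}\Big)^2.\tag{9}
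$$

So $z^2=-R/2\sigma$, and $(a,x)$ is a local minimum of $\hat W_0$. This requires $\hat\lambda>0$. The previous case then applies with hats, and Theorem 1 follows. ∎

The conditions $f'>0$ and $\hat f'>0$ were used only to make $x$ a local minimum of $F$ or $\hat F$.

For $\lambda_3>0$ there is a further simplification. At fixed $a$, $W$ is strictly convex in $(s,w)$, since $\sigma>|\lambda_2|$ and $-\sqrt s$ is convex. It has a single minimizer, which depends continuously on $a$. Put

$$
Y(a)=\min_{s,w\ge0}W .\tag{10}
$$

A local minimum of $W$ lies at this minimizer and is a local minimum of $Y$. By Eq. (4), $V\ge Y(H^\dagger H)$, so every local minimum of $Y$ gives one of $V$. Thus, **for $\lambda_3>0$, the local minima of $V$, $W$ and $Y$ correspond one to one**. The conditions on $g$ in the last two rows of Table I can then be omitted.

### B. Coexisting minima

**Theorem 2.** *The potential has at most three local minima. Minima of prescribed types can coexist if and only if their types are contained in one of the six triples*

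$$
\begin{array}{lll}
({\rm N,N,CB}),&({\rm O,N,CB}),&({\rm T_1,N,CB}),\\
({\rm N,CB,CB}),&({\rm O,CB,CB}),&({\rm T_2,N,CB}).
\end{array}\tag{11}
$$

We prove the restrictions here and realize the triples in Sec. III C.

**(i) Minima with $H=0$.** The signs of $M^2$ and $\lambda_3$ allow at most one of O, T$_1$ and T$_2$. Type O requires $m^2\le0$, and both T types require $M^2<0$.

**(ii) Neutral minima.** The polynomial $F$ is nonconstant and has degree at most four, so there are at most two minima of Type N. If there are two, then $f$ has three distinct positive roots and a positive leading coefficient. Its coefficients alternate in sign:

$$
\lambda\sigma>\kappa^2,\qquad \kappa<0,\qquad \tfrac12\lambda M^2+\kappa m^2-2\mu^2>0,\qquad m^2>0 .\tag{12}
$$

It follows that $M^2>0$. By (i), two neutral minima exclude every minimum with $H=0$.

**(iii) Charge-breaking minima.** In the same way, there are at most two minima of Type CB. If there are two, Eq. (12) holds with hats. Since $\hat\lambda>0$, we get $\hat\sigma>0$ and $\hat M^2>0$. Altogether,

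$$
\hat\lambda>0,\qquad\lambda_3>0,\qquad M^2>0,\qquad\hat\kappa<0,\qquad\hat m^2>0 .\tag{13}
$$

So two charge-breaking minima exclude T$_1$ and T$_2$.

**(iv) Four minima.** The only combinations left that are not covered by Eq. (11) are (N, N, CB, CB) and (O, N, CB, CB). Both imply Eq. (13).

Because $\hat\lambda>0$, $W$ is strictly convex in $(a,w)$ at fixed $x$. Hence

$$
Z(x)=\min_{a,w\ge0}W
$$

is continuously differentiable, and $Z'$ equals $\partial_xW$ at the unique minimizer. Different minima of $V$ give different local minima of $Z$ on $[0,\infty)$.

Let $x>0$. If the minimizer has $a=0$, then $Z'$ equals $2x(M^2+2\sigma x^2)$ or $2x(\hat M^2+2\hat\sigma x^2)$, and both are positive. If it has $a>0$, then $Z'=F'$ for $w=0$ and $Z'=\hat F'$ for $w>0$. Every positive stationary point of $Z$ is therefore a root of $f$ or $\hat f$. There are at most six such points.

Consecutive minima of $Z$ are separated by a maximum. The combination (N, N, CB, CB) would need seven positive stationary points, so it is impossible.

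The combination (O, N, CB, CB) needs six, so $f$ must have three distinct positive roots. Their product is $\mu m^2/(\lambda\sigma-\kappa^2)$ and their sum is $-3\mu\kappa/(\lambda\sigma-\kappa^2)$. As Type O requires $m^2\le0$, we obtain $m^2<0$ and $\kappa>0$.

By Eq. (7), $\hat m^2>0>m^2$ gives $\lambda_1>0$, and then $\hat\kappa<0<\kappa$ gives $\lambda_2>0$. But now $R>0$ everywhere, and no minimum of Type CB exists. This contradiction completes the proof of the restrictions.

### C. Explicit verification

The mass unit in the following examples is arbitrary. Multiplying $V$ by a positive constant does not move its minima, so the quartic couplings can be made as small as desired.

| Example | $\lambda$ | $\lambda_1$ | $\lambda_2$ | $\lambda_3$ | $\lambda_4$ | $\mu$ | $M^2$ | $m^2$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 0 | −1 | 3 | −1 | 3 | 76 | near 0 |
| 2 | 7 | 0 | 5 | −4 | 14 | 56 | −288 | −6 |
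| 3 | 20/3 | −5 | 3 | 1 | 37 | 80 | −8 | −182 |

*Table II. Potentials with three minima.*

**Example 1: (N, N, CB) and (O, N, CB).** Here $W_4=(a/2-s)^2+(s-w)^2+w^2$. At $m^2=0$,

$$
f=x(x-4)(x-5),\qquad \hat f=\tfrac12x(x^2-18x+78).
$$

There is a Type N minimum at $x=5$, $a=110$, where $R=26$. There is a Type CB minimum at $x=9+\sqrt3$, where $\hat P>0$ and $R=76-2x^2<0$. Both persist for small $|m^2|$.

For $m^2<0$, the origin is a third minimum. For $m^2>0$, the root of $f$ at zero moves to $x\simeq3m^2/20$. There $P$, $R$ and $f'$ are positive, so it is a second Type N minimum.

**Example 2: (T$_1$, N, CB).** No coefficient of $W_4$ is negative. We have $\hat\lambda=7$, $g(r)=14r(r-8)$, and

$$
f=-7(x-6)(27x^2-174x+8),\qquad \hat f=-28(x-1)(13x^2-71x+12).
$$

The three minima are:

- Type N at $x=6$, $a=324/7$, with $f'=448$, $R=72$ and $g(6)<0$.
- Type CB at $x=1$, $a=184/7$, $z^2=139$, with $\hat f'=1288$ and $g(1)<0<g(z)$.
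- Type T$_1$ at $x=12$, since $g(12)>0$ and $m^2<0$.

**Example 3: (T$_2$, N, CB).** The only negative coefficient of $W_4$ is $\lambda_1$, and $\lambda_1^2<\lambda\sigma$, so $W_4$ is positive.

Type T$_2$ occurs at $x^2=4/7$, where $2\lambda_1x^2+g(x)>-106>m^2$. Type N occurs at $x=2$, $a=3$, with $f'=304/3$ and $R=1$.

The hatted parameters are

$$
(\hat\lambda,\hat\sigma,\hat\kappa,\hat M^2,\hat m^2)=\left(\tfrac5{12},\tfrac74,\tfrac{143}4,-2,-177\right).
$$

The first line of Eq. (6) gives $\hat f(2.1)<-0.7$ and $\hat f(2.2)>4$, so $\hat F$ has a local minimum between these points. On this interval $\hat P$ is increasing and exceeds $1.34$. Hence $a>6.4$ and $R<-8-32+30<0$, and the minimum is of Type CB.

**Example 4: (N, CB, CB) and (O, CB, CB).** For $0<u<1$, take $\mu=6$, $m^2=0$ and

$$
\sigma=\frac{10}{9(1-u^2)},\quad \lambda_2=-u\sigma,\quad M^2=\frac{500}{3(1+u)},\quad \lambda_1=\frac{1}{75(1-u)},
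$$

$$
\lambda=1+\frac{\lambda_1^2}{\sigma},\qquad \kappa=-\frac13-u\lambda_1 .
$$

Then $\lambda_3>0$, and for every $u$

$$
(\hat\lambda,\hat\sigma,\hat\kappa,\hat M^2,\hat m^2)=\left(1,\tfrac{10}9,-\tfrac13,\tfrac{500}3,1\right),\qquad \hat f=(x-1)(x-2)(x-3).
$$

Since $\hat\lambda\hat\sigma>\hat\kappa^2$, the quartic part of Eq. (9) is positive.

The roots $x=1$ and $x=3$ have $\hat f'>0$, with $a=80/3$ and $a=80$ respectively. As $u\to1$,

$$
(1-u)R\to \frac{a}{75}-\frac{10x^2}{9},
$$

which is negative at both roots. In the same limit $f'(0)=\lambda M^2/2-72\to+\infty$.

Fix $u$ close to 1. There are then two Type CB minima, and they persist for small $|m^2|$. As in Example 1, they are joined by Type O for $m^2<0$ and by Type N for $m^2>0$. This completes the proof of Theorem 2. ∎

## IV. From Local to Unique

We now ask when the electroweak vacuum has no competitor. The answer involves one combination of quartic couplings,

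$$
\lambda_*=4\min_{H\neq0,\,\Delta}\frac{V_4}{(H^\dagger H)^2},\qquad 0<\lambda_*\le\lambda .\tag{14}
$$

By Eq. (4), $\lambda_*/4$ is the minimum over $X_1,X_2\ge0$ of $q(X)=W_4(1,X_1,X_2)$. Explicitly,

$$
\lambda_*=\lambda-\frac{\sigma\kappa^2+\sigma\lambda_1^2-2\lambda_2\kappa\lambda_1}{\sigma^2-\lambda_2^2}
$$

if $\lambda_3>0$, $\lambda_2\lambda_1>\sigma\kappa$ and $\lambda_2\kappa>\sigma\lambda_1$. In all other cases,

$$
\lambda_*=\lambda-\frac{(\min\{0,\kappa,\lambda_1\})^2}{\sigma}.
$$

At a neutral stationary point with $a,x>0$, the equation $\partial_xW=0$ reads

$$
M^2+2\sigma x^2+\kappa a=\mu a/x .\tag{15}
$$

The doubly charged mass there is, in agreement with Refs. [3, 9],

$$
m_{H^{\pm\pm}}^2=R=a(\mu/x-\lambda_4)-\lambda_3v_\Delta^2 .\tag{16}
$$

**Theorem 3.** *Let $M^2>0$ and*

$$
\frac{\mu^2}{M^2}<\frac{\lambda_*^2}{2(\lambda+\lambda_*)} .\tag{17}
$$

*(a) If $\lambda_3>0$, then $V$ has exactly one local minimum, whatever the value of $m^2$.*

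*(b) For either sign of $\lambda_3$, a neutral stationary point with $v_H,v_\Delta>0$ and*

$$
m^2_{H^{\pm\pm}}\ge\max\{0,-\lambda_3\}\,v_\Delta^2\tag{18}
$$

*is the only local minimum of $V$, and hence the global one.*

Both inequalities are optimal, in the senses given in Sec. IV C. For $\lambda_3>0$, Eq. (18) is also necessary for a local minimum. Under Eq. (17) it is then necessary and sufficient for the neutral point to be a local, the global, and the only minimum.

### A. Convexity in $H^\dagger H$

Let $Y_0(a)=\min_{x\ge0}W_0(a,x)$. Its minimizer $x(a)$ is unique, because $W_0$ is strictly convex in $s$.

**Lemma 2.** *If $M^2>0$ and Eq. (17) holds, then $Y_0$ is strictly convex and $x(a)$ is strictly increasing. If also $\lambda_3>0$, then $Y$ is strictly convex.*

*Proof.* For $a>0$, the minimizer with $w=0$ has $s>0$ and is analytic in $a$, by the implicit function theorem. For $\lambda_3>0$, the same holds for the minimizer with $w$ allowed to take any real value. The minimizer defining $Y$ is the second of these where its $w$ is positive, and the first otherwise.

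So, apart from isolated points, $(0,\infty)$ splits into intervals on which $w\equiv0$ or $w>0$. The derivative

$$
Y'=-m^2+\frac{\lambda}{2}a+\kappa s+\lambda_1w-2\mu x\tag{19}
$$

is continuous. It is enough to prove $Y''>0$ on each interval. The argument for $w\equiv0$ does not use the sign of $\lambda_3$, so it also covers $Y_0$.

Introduce

$$
X=\frac{(s,w)}{a},\quad D=\frac{d(s,w)}{da},\quad \theta=\frac\mu x,\quad \nu=\frac{M^2}{a},\quad \tau=\theta X_1,\quad \rho=\frac{D_1}{X_1},
$$

and the vectors $e=(1,0)$ and $n=(1,1)$. The equations for the minimizer are

$$
\nabla q(X)=\theta e-\nu n .\tag{20}
$$

Multiplying by $a$ and differentiating gives

$$
\nabla q(D)=\theta\left(1-\frac\rho2\right)e .\tag{21}
$$

When $w\equiv0$, only the first components of these equations are imposed, and $X_2=D_2=0$.

*Step 1: $\tau<\lambda_*/4$.* Since $q$ is quadratic and $2X$ has nonnegative components,

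$$
\frac{\lambda_*}{4}\le q(2X)=\frac\lambda4+2X\cdot\nabla q(X)=\frac{\lambda}{4}+2\tau-2\nu(X_1+X_2).
$$

Using $\nu X_1=\tau^2M^2/\mu^2$ and $X_2\geq 0$, we find

$$
\frac{\tau^2}{\tau+(\lambda-\lambda_*)/8}\le\frac{\mu^2}{M^2}.\tag{22}
$$

The left side increases with $\tau$. At $\tau=\lambda_*/4$ it equals the right side of Eq. (17). Hence $\tau<\lambda_*/4$.

*Step 2: $D_1>0$.* For $w\equiv0$, Eqs. (20) and (21) give

$$
\left(2\sigma+\frac{\theta}{2X_1}\right)D_1=\theta-\kappa=\frac{M^2}{a}+2\sigma X_1>0 .
$$

For $w>0$, Eq. (9) gives the same relation with hats, and $\hat M^2,\hat\sigma>0$. Thus $D_1>0$ and $\rho>0$ in both cases.

*Step 3: the curvature.* Differentiating Eq. (19) gives

$$
Y''=\frac\lambda2+\kappa D_1+\lambda_1D_2-\tau\rho .
$$

We also have the identity $2q(D)=\lambda/2+\kappa D_1+\lambda_1D_2+D\cdot\nabla q(D)$. Together with Eq. (21), these yield

$$
Y''=2q(D)-2\tau+\frac\tau2(\rho-2)^2 .\tag{23}
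$$

If $D_2\ge0$, then $q(D)\ge\lambda_*/4>\tau$, and so $Y''>0$.

It remains to treat $D_2<0$, which occurs only for $w>0$ and $\lambda_3>0$. Subtract Eq. (20) from Eq. (21), and take the second component minus the first:

$$
2\lambda_3\left[(D_2-X_2)-(D_1-X_1)\right]=\frac{\theta\rho}{2}>0 .
$$

Therefore $D_1-X_1<D_2-X_2<0$, and $n\cdot(X-D)>0$. For a quadratic function,

$$
2q(D)-2q(X)=\left[\nabla q(D)+\nabla q(X)\right]\cdot(D-X).
$$

Inserting this in Eq. (23) gives

$$
Y''=2\left[q(X)-\tau\right]+\frac{\tau\rho}{2}+\nu\,n\cdot(X-D).
$$

Every term is positive. ∎

### B. Excluding other minima

For $\lambda_3>0$, the minima of $V$ are those of $Y$, so Lemma 2 proves part (a). A neutral stationary point with $x>0$ and $R\ge0$ solves the convex problem in Eq. (10) and has $Y'=0$. It is therefore the unique minimum, which proves (b) in this case.

Now let $\lambda_3<0$, and denote the given point by $(a_N,x_N)$. By Eq. (16), Eq. (18) says that $\lambda_4x_N\le\mu$.

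By Lemma 2, $a_N$ is the only zero of $Y_0'$, so there is no other Type N minimum. Also $-m^2=Y_0'(0)<0$, which excludes Type O. The T types are excluded by $M^2>0$.

Suppose that a Type CB minimum exists at $(a,x,z)$, and put $t=x^2+z^2$. Its stationarity equations can be written as

$$
a(\mu/x-\lambda_4)=2\lambda_3(x^2-z^2),\tag{24}
$$

$$
M^2+\lambda_1a+2\sigma t=2\lambda_3x^2,\tag{25}
$$

$$
m^2=\tfrac12\lambda a+\lambda_1t+g(x).\tag{26}
$$

Eq. (25) implies $\lambda_1<0$.

If $\lambda_4\sqrt t\le\mu$, then Eq. (24) gives $z>x$, while $g$ is strictly decreasing on $[0,\sqrt t]$. Then $g(z)<g(x)$, contrary to Lemma 1. So $\lambda_4>0$ and $t>x_c^2$, where $x_c=\mu/\lambda_4$ is the minimizer of $g$.

Set $a_c=(M^2+2\sigma x_c^2)/|\lambda_1|$. The pair $(a_c,x_c)$ solves Eq. (15), so $x(a_c)=x_c$. Since $x_N\le x_c$, Lemma 2 gives $a_N\le a_c$ and $Y_0'(a_c)\ge0$. Eq. (25) gives

$$
0<2\sigma(t-x_c^2)<|\lambda_1|(a-a_c).
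$$

Using Eq. (26), $g(x)\ge g(x_c)$ and $\hat\lambda>0$, we arrive at

$$
0\ge Y_0'(a_c)+\frac{\lambda}{2}(a-a_c)+\lambda_1(t-x_c^2)>Y_0'(a_c)+\frac{\hat\lambda}{2}(a-a_c)>0 .
$$

This is a contradiction. Every other candidate has been excluded and $V$ attains its infimum, so the given point is the only minimum. ∎

### C. Optimality

**The bound on $\mu$.** Take any admissible couplings with $\lambda_3>0$ and $\lambda_1,\lambda_2\ge0$, and let $M^2>0$. We show that if $\mu^2/M^2$ exceeds the right side of Eq. (17), then $V$ has at least two minima for some $m^2$.

For these couplings $R>0$, so $Y=Y_0$, and $\lambda_*=\lambda-(\min\{0,\kappa\})^2/\sigma$.

If $\kappa\ge0$, the threshold is $\lambda/4$. Near $a=0$,

$$
Y=-m^2a+\left(\frac\lambda4-\frac{\mu^2}{M^2}\right)a^2+O(a^3),
$$

so $Y''<0$ there.

If $\kappa<0$, Eq. (15) shows that $X_1$ tends to zero as $a\to0$ and exceeds $|\kappa|/4\sigma$ for large $a$. Choose $a$ with $X_1=|\kappa|/4\sigma$. Then $2X$ minimizes $q$, so Eq. (22) is an equality and $\tau>\lambda_*/4$. Eq. (21) is solved by $D=2X$, and Eq. (23) gives $Y''=\lambda_*/2-2\tau<0$.

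In both cases $Y'$ decreases somewhere. Changing $m^2$ shifts $Y'$ by a constant, so we can arrange $Y'(a_1)>0>Y'(a_2)$ with $a_1<a_2$. Then $Y$ has one minimum below $a_1$ and another above $a_2$.

This family realizes every pair $0<\lambda_*\le\lambda$. No larger function of $\lambda$ and $\lambda_*$ can therefore replace the right side of Eq. (17).

**The mass condition.** Take

$$
\lambda=1,\quad\lambda_1=-\tfrac12,\quad\lambda_2=2,\quad\lambda_3=-1,\quad\lambda_4=2\mu=\epsilon,\quad M^2=1,\quad m^2=\tfrac52 ,
$$

for which $\lambda_*=3/4$ and $g(r)=\epsilon r(r-1)$. At $\epsilon=0$, $W$ has nondegenerate minima of equal depth at $(a,x,z)=(6,1,0)$ and $(6,0,1)$. For small $\epsilon>0$ they move as follows.

- The first has $x=1-\epsilon+O(\epsilon^2)$, so $g(x)<0$. Its energy shifts by $-3\epsilon^2+O(\epsilon^3)$.
- The second has $x=3\epsilon/2+O(\epsilon^2)$ and $z=1+O(\epsilon^2)$, so $g(x)<g(z)$. Its energy shifts by $-9\epsilon^2/2+O(\epsilon^3)$.

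By Lemma 1, both are minima of $V$, and the charge-breaking one is deeper. At the neutral one, $m^2_{H^{\pm\pm}}/(|\lambda_3|v_\Delta^2)\to1$ as $\epsilon\to0$. Thus the right side of Eq. (18) cannot be multiplied by any factor below one, however small $\mu/M$ is.

## V. Predictions for the Seesaw Vacuum

The $\rho$ parameter limits $v_\Delta$ to a few GeV. Eq. (18) therefore fails only for a doubly charged scalar that is tachyonic or lighter than $\sqrt{|\lambda_3|}\,v_\Delta$. A TeV triplet with Yukawa couplings of order one has $\mu/M\sim10^{-12}$ [2], and Eq. (17) then holds unless $\lambda_*$ is extremely small. In this regime the tree-level potential has no second minimum of any depth.

When $\kappa,\lambda_1\ge0$, we have $\lambda_*=\lambda$, and Eq. (17) becomes

$$
\lambda_{\rm eff}\equiv\lambda-\frac{4\mu^2}{M^2}>0 .
$$

This is the positivity of the Higgs quartic coupling left after integrating out the triplet. If $\kappa$ or $\lambda_1$ is negative, positivity of $\lambda_{\rm eff}$ need not suffice.

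Example 1 shows this with a Standard-Model-like vacuum. For $0<m^2\ll M^2$, its minimum near the origin is the usual seesaw vacuum, with $\lambda_{\rm eff}=10/19$. For $v_H=246$ GeV, the Higgs mass is $m_h\simeq\sqrt{\lambda_{\rm eff}/2}\;v_H\simeq126$ GeV. As $m^2\to0$, the energies of the three minima tend to $0$, $125$ and $124-36\sqrt3$ in the units of Table II. The seesaw vacuum is the global minimum, yet it has one neutral and one charge-breaking false vacuum above it. A test of absolute stability does not detect them.

Finally, Eq. (17) does not involve $m^2$ and becomes easier to satisfy as $M^2$ grows. For $\lambda_3>0$, thermal mass corrections that raise $M^2$ cannot create a second minimum. Any barrier in that region must come from other loop terms, such as those included in Ref. [10].

## VI. Conclusion

We have classified the local minima of the Type II seesaw potential for arbitrary nonzero $\mu$. They follow from two cubic equations and three explicit solutions with $H=0$, and none of those with $H\neq0$ has a singly charged VEV. At most three minima coexist, in the six combinations of Eq. (11). Unlike the two-Higgs-doublet model, the triplet model allows neutral and charge-breaking minima together. Indeed, every potential with three minima has one of Type CB.

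For $M^2>0$, Eqs. (17) and (18) make the electroweak vacuum the only minimum. They are optimal in the senses of Sec. IV C, although particular couplings can have a unique minimum beyond Eq. (17). Those cases are decided by Table I, except on the boundaries where one of its inequalities is saturated.

All results are at tree level and rely on the three assumptions of Sec. II. We have not computed tunneling rates between coexisting minima.

## References

[1] W. Konetschny and W. Kummer, Phys. Lett. B **70**, 433 (1977); T. P. Cheng and L.-F. Li, Phys. Rev. D **22**, 2860 (1980); J. Schechter and J. W. F. Valle, Phys. Rev. D **22**, 2227 (1980).

[2] X.-J. Xu, *Minima of the Scalar Potential in the Type II Seesaw Model: From Local to Global*, arXiv:1612.04950.

[3] P. M. Ferreira and B. L. Gonçalves, *Stability of neutral minima against charge breaking in the Higgs triplet model*, JHEP **02**, 182 (2020), arXiv:1911.09746.

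[4] A. Milagre and L. Lavoura, *Theorem on vacuum stability*, arXiv:2411.19063.

[5] I. P. Ivanov, *Minkowski space structure of the Higgs potential in 2HDM*, arXiv:hep-ph/0609018; *II. Minima, symmetries, and topology*, arXiv:0710.3490.

[6] C. Bonilla, R. M. Fonseca and J. W. F. Valle, *Consistency of the triplet seesaw model revisited*, arXiv:1508.02323.

[7] G. Moultaka and M. C. Peyranère, *Vacuum Stability Conditions for Higgs Potentials with $SU(2)_L$ Triplets*, arXiv:2012.13947.

[8] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 4.4.

[9] A. Arhrib *et al.*, *The Higgs Potential in the Type II Seesaw Model*, arXiv:1105.1925.

[10] C.-W. Chiang, *Electroweak Thermal Histories in the Minimal Type-II Seesaw Model with a Renormalization Group-Improved Effective Potential*, arXiv:2611.01634.
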